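\documentclass[12pt,leqno]{article}

\newcommand{\eop}{\hfill $|||$ \vspace{.1in}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\pp}{{\bf P}}
\newcommand{\hh}{{\bf H}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Aone}{{\bf A}^1}
\newcommand{\Aquot}{{\cal A}}
\newcommand{\Hom}{\underline{Hom}}
\newcommand{\parthead}[1]{\begin{center}{\Large \bf #1}\end{center}}
\newcommand{\sechead}[1]{\begin{center}{\large \bf #1}\end{center}}
\newcommand{\subhead}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

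\section*{A chart for nonabelian cohomology with coefficients in the
$2$-sphere}

{\scriptsize
\noindent
{\bf Abstract}---
Katzarkov, Pantev and Simpson put a nonabelian mixed Hodge structure $\Vv$
on the complexified $2$-sphere, and proved that $\Hom (X_M,\Vv )$ is again a
nonabelian mixed Hodge structure for every smooth projective variety $X$.
We give a short direct proof. An elementary lemma about null-homotopies
produces a smooth chart with the equation $t\, x\cup x=0$, and the nonabelian
axioms are read off from its coordinate ring. The same proof applies to
coefficients modelled on projective spaces and Grassmannians.
}

\medskip

\noindent
{\bf Introduction}---p. \pageref{intropage}
\newline
{\bf Part I: Definitions and statement}
\newline
{\sc Conventions}---p. \pageref{convpage}
\newline
{\sc The axioms}---p. \pageref{axiompage}
\newline
{\sc Cohomology with coefficients in the sphere}---p. \pageref{spherepage}
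\newline
{\bf Part II: Construction of the chart}
\newline
{\sc Cohomology over an affine base}---p. \pageref{affinepage}
\newline
{\sc Null-homotopies}---p. \pageref{nullpage}
\newline
{\bf Part III: Computations}
\newline
{\sc Verification of the axioms}---p. \pageref{verifpage}
\newline
{\sc Projective spaces and Grassmannians}---p. \pageref{grasspage}

\bigskip

\parthead{Introduction}
\label{intropage}

Hodge theory reached homotopy types through the formality theorem of
Deligne-Griffiths-Morgan-Sullivan \cite{dgms} and the mixed Hodge structures
of Morgan \cite{Morgan} and Hain \cite{Hain}. Simpson later studied a variety
$X$ through its maps to a coefficient $n$-stack, and gave the stack of such
maps a Hodge filtration \cite{santacruz} \cite{aaspects}. Katzarkov, Pantev
and Simpson \cite{kps} added a weight filtration and defined {\em nonabelian
mixed Hodge structures} (namhs). They conjectured that
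$\Hh =\Hom (X_M,\Vv )$ is a namhs whenever $X$ is smooth projective and $\Vv$
is a namhs. Their main result, Theorem 10 of \cite{kps}, is the case where
$\Vv$ is the complexified $2$-sphere. That is the theorem we reprove here.

The proof in \cite{kps} has three stages. A general geometricity theorem
\cite{aaspects} and nonabelian GAGA \cite{kobe} show that $\Hh$ is an object
of the right kind. The theory of mixed Hodge complexes gives the purity
conditions. For the remaining axioms, an auxiliary object is built from the
sheaves $\pi _0$ of two abelian mapping stacks, the map from $\Hh$ to it is
shown to be smooth by infinitesimal lifting, and the axioms are transferred
along this map.

We work instead with one explicit scheme mapping {\em to} $\Hh$. It comes
from the following {\sc observation}:
\newline
---over an affine base, a family of cohomology classes on $X$ has a
null-homotopy on the whole of its zero scheme, since that scheme is again
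affine.

Applied to the difference of two classes, this gives charts for the abelian
mapping stacks. Applied to the Postnikov invariant of $\Vv$, it gives the
chart
$$
\{ (t,\lambda ,x,y)\in \Aone \times \Aone \times H^2(X)\times H^3(X)
\; :\; t\, x\cup x=0\}
$$
for $\Hh$, where $t$ and $\lambda$ are the parameters of the weight and Hodge
filtrations. The existence of a chart is geometricity, and flatness and the
annihilator ideals are by definition computed on a chart. So one construction
does the work of the general geometricity theorem, the lifting criterion, the
auxiliary object and the transfer. The only facts about $X$ that we use are
the Hodge decomposition and the de Rham theorem for ordinary cohomology.
From \cite{kps} we take definitions but no results.

Several ingredients are borrowed. The description of $\Hh$ as a fiber, the use
of the Hodge decomposition to make cup product independent of $\lambda$, and
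the equation $t\, x\cup x=0$ are all in \cite{kps}. A heuristic description of
a map to the sphere, as a class with a trivialization of its square, is in
\cite[\S 2.3]{aaspects}; see also \cite{secondaryKS}. Our observation is a
version in families of the obstruction theory used for function spaces by
Thom \cite{Thom} and Haefliger \cite{Haefliger}. The induction in Corollary
\ref{abelian} is patterned on Simpson's proof that $K(G,n)$ is geometric
\cite[\S 2]{geometricN}.

Later work has put Hodge structures on schematic homotopy types \cite{kpt}
\cite{Pridham}, on local rings of representation varieties \cite{es}, and on
cohomology with Brill-Noether coefficients \cite{Boutchaktchiev}. These papers
use other definitions or other coefficients, and we know of no proof of the
present theorem besides the original one.

Part I recalls the definitions. The proof consists of Part II and the first
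section of Part III. The last section treats projective spaces and
Grassmannians, which were proposed as a project at the end of \cite{kps}.
We do not prove the general conjecture.

\bigskip

\parthead{Part I: Definitions and statement}

\sechead{Conventions}
\label{convpage}

A stack is an $n$-stack of groupoids, for some large $n$, on the etale site of
schemes of finite type over $\cc$ or $\rr$. Fibers and fiber products are
homotopical. A {\em chart} is a geometric, smooth, surjective morphism from a
scheme. We use two foundational facts.

\smallskip
\noindent
(a) Geometric smooth surjections are stable under base change and
composition, and can be tested on affine schemes mapping to the target. A
stack which has a chart is geometric \cite[\S\S 1--2]{geometricN}.

\smallskip
\noindent
(b) The side condition ``very presentable'' is stable under fiber products
\cite{relativeLie}. It holds for a geometric stack whose $\pi _1$ are affine
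group schemes and whose higher $\pi _i$ are vector bundles
\cite[\S 4]{geometricN}.

\smallskip

Put $\Aquot =\Aone /\Gm$. The copies $\Aquot _{wt}$ and $\Aquot _{hod}$ have
coordinates $t$ and $\lambda$. A bifiltered vector space is identified with
its Rees bundle on $\Aquot _{wt}\times \Aquot _{hod}$, given by the module
$\bigoplus _{k,p} t^k\lambda ^{-p}(W_k\cap F^p)$. We write $\rr (p)$ for the
real Hodge structure of rank one and type $(-p,-p)$.

Fix a smooth complex projective variety $X$ and put $H^m=H^m(X,\rr )$. The
symbol $X_M$ stands for three things: the constant real stack $X_B$ given by
the homotopy type of $X$; the Hodge stack $X_{Hod}\rightarrow \Aquot _{hod}$,
whose fiber at $\lambda =1$ is the de Rham stack $X_{DR}$; and the natural map
$X_{DR}^{\rm an}\rightarrow X_B^{\rm an}$. The cohomology of $X_{Hod}$ is
given by differential forms \cite[\S\S 8--9]{aaspects}:

\smallskip
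\noindent
(c) For a $\cc [\lambda ]$-algebra $R$, the cohomology ring of $\Oo$ on
$X_{Hod}\times _{\Aquot _{hod}}Spec (R)$ is the hypercohomology ring of
$(\Omega ^{\cdot}_X\otimes _{\cc}R,\lambda d)$. Likewise $X_{DR}^{\rm an}$
gives the holomorphic de Rham complex.

\sechead{The axioms}
\label{axiompage}

We recall the definition from Part II of \cite{kps}, with shorter notation.
A {\em linearized pre-namhs} $\Nn$ consists of:
\newline
---very presentable geometric stacks $\Nn _{Hod}$ over
$\Aquot _{wt}\times \Aquot _{hod}$ and $\Nn _B$ over $\Aquot _{wt,\rr}$;
\newline
---an analytic equivalence $\zeta$ over $\Aquot _{wt}$ between
$\Nn _{Hod}|_{\lambda =1}$ and the complexification of $\Nn _B$;
\newline
---an identification of the restriction $Gr^W(\Nn )$ of these data to $t=0$
with the Dold-Puppe of a similar triple $L$ of complexes, which are locally
truncations in degrees $\leq 0$ of perfect complexes.

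The action of $\Gm$ at $t=0$ gives the weight grading $L=\bigoplus L_k$. On
either $\Nn _{Hod}$ or $\Nn _B$, the kernel of multiplication by $t^m$ on $\Oo$
is a coherent ideal, which can be computed on any chart. Its image in
$\Oo /t\Oo$ is the {\em annihilator ideal} $Ann (t^m)$. One calls $\Nn$ a
{\em nonabelian mixed Hodge structure} if six conditions hold.

\smallskip
\noindent
{\bf Str}: the sheaves $H^{-i}(L_{Hod})$ are vector bundles on
$\Aquot _{hod}$.
\newline
{\bf MHC}: $L$ is perfect and $H^{-i}(L_k)$ is a pure Hodge structure of weight
$k-i$. Thus $P:=H^0(L)=\pi _0Gr^W(\Nn )$ is a split mixed Hodge structure.
\newline
{\bf Fl}: $\Nn _{Hod}$ is flat over $\Aquot _{hod}$.
\newline
{\bf A1}: on both stacks, $Ann (t^m)=Ann (t)$ for all $m\geq 1$.
\newline
{\bf A2}: on both stacks, $Ann (t)$ vanishes on the zero section of
$Gr^W(\Nn )$.
\newline
{\bf A3}: $Ann (t)$, viewed as an ideal of $Sym (P^{\ast})$, is a sub-mixed
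Hodge structure. Here its real structure comes from $\Nn _B$ and its Hodge
filtration from $\Nn _{Hod}$.

\sechead{Cohomology with coefficients in the sphere}
\label{spherepage}

Let $\Uu$ be $\rr (1)$ with $W$ concentrated in degree $0$, and let $\Uu '$ be
$\rr (2)$ with $W$ concentrated in degree $-1$. If $u$ generates $\rr (1)$,
their Rees bundles have generators $e=\lambda u$ and
$e'=t^{-1}\lambda ^2u^2$ (on the Betti side, put $\lambda =1$). The
multiplication $\Uu \otimes \Uu \rightarrow \Uu '$ therefore sends
$e\otimes e$ to $te'$. Composing it with the cup square gives a morphism
$$
Q:K(\Uu ,2)\rightarrow K(\Uu ',4),
$$
which in these generators is $x\mapsto tx^2$. The {\em sphere} $\Vv$ of
\cite{kps} is the fiber of $Q$. At $t=0$ the multiplication is zero, so
$Gr^W(\Vv )=K(\Uu ,2)\times K(\Uu ',3)$, linearized by $\Uu [2]\oplus \Uu '[3]$.

The object $\Hh =\Hom (X_M,\Vv )$ is defined as follows. The stacks
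$\Hh _{Hod}$ and $\Hh _B$ are the relative mapping stacks from
$X_{Hod}\times \Aquot _{wt}$ to $\Vv _{Hod}$ and from
$X_B\times \Aquot _{wt,\rr}$ to $\Vv _B$. (The semistability condition of
\cite{kps} is empty because $\Vv$ is simply connected.) The map $\zeta$ is
induced by $X_{DR}^{\rm an}\rightarrow X_B^{\rm an}$. The linearization $L$ is
the cohomology complex of $X_M$ with coefficients in $\Uu [2]\oplus \Uu '[3]$,
truncated in degrees $\leq 0$.

\begin{theorem}
\label{main}
For every smooth projective variety $X$, the object $\Hh =\Hom (X_M,\Vv )$ is
a nonabelian mixed Hodge structure.
\end{theorem}

When $X$ is a point, this says that $\Vv$ itself is a namhs.

\bigskip

\parthead{Part II: Construction of the chart}

We treat the two sides together. Put $\Lambda =\rr$ in the Betti case and
$\Lambda =\cc [\lambda ]$ in the Hodge case, and let $S=Spec (\Lambda [t])$.
This is a chart of $\Aquot _{wt,\rr}$ (resp.
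$\Aquot _{wt}\times \Aquot _{hod}$). Let $\Xx$ be the pullback to $S$ of $X_B$
(resp. $X_{Hod}$), and let $T$ be the pullback of $\Hh _B$ (resp.
$\Hh _{Hod}$). In this part all schemes, maps and products are over $S$.

\sechead{Cohomology over an affine base}
\label{affinepage}

\begin{lemma}
\label{kunneth}
For $Y=Spec (R)$ there is a ring isomorphism
$$
H^{\ast}\otimes _{\rr}R\cong H^{\ast}(\Xx \times Y,\Oo ),
$$
natural in $R$. In the Hodge case the right side is the base change to $R$ of
the Rees bundle of $(H^{\ast}_{\cc},F)$, and $h\in H^{p,q}$ is sent to
$\lambda ^{-p}h$.
\end{lemma}
{\em Proof:}
In the Betti case the right side is the singular cohomology $H^{\ast}(X,R)$,
because $Y$ is affine. In the Hodge case use (c). Multiplying $j$-forms by
$\lambda ^{-j}$ identifies $(\Omega _X^{\cdot}[\lambda ],\lambda d)$ with
$(\bigoplus _p\lambda ^{-p}\Omega _X^{\geq p},d)$. By Hodge theory the
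hypercohomology is $\bigoplus _p\lambda ^{-p}F^pH^{\ast}_{\cc}$. Cup product
respects the Hodge decomposition, so $h\mapsto \lambda ^{-p}h$ is a ring
isomorphism from $H^{\ast}\otimes _{\rr}\cc [\lambda ]$ onto it. Finally, this
hypercohomology is computed by a bounded \v{C}ech complex of flat
$\cc [\lambda ]$-modules, and it is free, so it commutes with base change
to $R$.
\eop

Let $M_m=\Hom (\Xx /S,K(\Oo ,m))$. It is an abelian group stack, and for
$m\geq 1$ its loop stack is $M_{m-1}$. Let $\hh ^m$ be the trivial vector
bundle on $S$ with fiber $H^m$, viewed as an affine scheme. Homotopy classes of
maps $Y\rightarrow M_m$ are elements of $H^m(\Xx \times Y,\Oo )$, so Lemma
\ref{kunneth} says:

\smallskip
\noindent
$(\ast )$ {\em for affine $Y$, homotopy classes of maps $c:Y\rightarrow M_m$
correspond, naturally and additively, to morphisms of schemes
$[c]:Y\rightarrow \hh ^m$.}

\smallskip

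In particular $\pi _i(M_m/S)=\hh ^{m-i}$. Taking $Y=\hh ^m$ gives a map
$s_m:\hh ^m\rightarrow M_m$ such that $[s_m]$ is the identity.

\sechead{Null-homotopies}
\label{nullpage}

\begin{lemma}
\label{null}
Let $c:Y\rightarrow M_m$ be a map with $Y$ affine and $m\geq 1$, and let
$Z\subset Y$ be the zero scheme of $[c]$. The fiber of $c$ over zero is
equivalent, over $Y$, to $Z\times M_{m-1}$.
\end{lemma}
{\em Proof:}
The morphism $[c]$ vanishes on the fiber, so the fiber is unchanged when $Y$ is
replaced by $Z$. Since $Z$ is affine, $(\ast )$ shows that $c|_Z$ is homotopic
to zero. The fiber of the zero map $Z\rightarrow M_m$ is
$Z\times \Omega M_m=Z\times M_{m-1}$.
\eop

\begin{corollary}
\label{abelian}
The map $s_m:\hh ^m\rightarrow M_m$ is a chart.
\end{corollary}
{\em Proof:}
For $m=0$ it is an isomorphism. For $m\geq 1$, take $c:Y\rightarrow M_m$ with
$Y$ affine. Then $Y\times _{M_m}\hh ^m$ is the fiber of
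$c-s_m:Y\times \hh ^m\rightarrow M_m$. The zero scheme of $[c-s_m]$ is the
graph of $[c]$, so by Lemma \ref{null} this fiber is $Y\times M_{m-1}$. By
induction it has the chart $Y\times \hh ^{m-1}$, which is smooth and
surjective over $Y$.
\eop

Mapping stacks preserve fibers, so $T$ is the fiber of the map
$Q:M_2\rightarrow M_4$. Denote by $x$ the composition
$T\rightarrow M_2\rightarrow \pi _0(M_2/S)=\hh ^2$.

\begin{proposition}
\label{chart}
Let $Z\subset \hh ^2$ be the subscheme defined by $tx^2=0$. There is a chart
$Z\times \hh ^3\rightarrow T$ on which $x$ is the first projection.
\end{proposition}
{\em Proof:}
Pull back the chart $s_2$ along $T\rightarrow M_2$. This gives a geometric
smooth surjection onto $T$ from the fiber of
$Q\circ s_2:\hh ^2\rightarrow M_4$. The isomorphism of Lemma \ref{kunneth}
respects products, so $[Q\circ s_2]$ is $x\mapsto tx^2$. By Lemma \ref{null}
the fiber is $Z\times M_3$. Now compose with the chart $s_3$.
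\eop

\parthead{Part III: Computations}

\sechead{Verification of the axioms}
\label{verifpage}

We now prove Theorem \ref{main}.

\subhead{The underlying pre-namhs}

By Proposition \ref{chart} and (a), the stacks $\Hh _B$ and $\Hh _{Hod}$ are
geometric. Each is the fiber of a map between two stacks whose pullbacks to $S$
are $M_2$ and $M_4$. These two are geometric by Corollary \ref{abelian}, their
relative homotopy sheaves are vector bundles, and the stabilizers of the base
are affine. Hence $\Hh _B$ and $\Hh _{Hod}$ are very presentable by (b).

Let $V=\Vv _{Hod}|_{\lambda =1}=\Vv _{B,\cc}$. To see that $\zeta$ is an
equivalence we must show that the three natural maps
$$
\Hom (X_{DR},V)^{\rm an}\rightarrow \Hom (X_{DR}^{\rm an},V^{\rm an})
\leftarrow \Hom (X_B^{\rm an},V^{\rm an})\leftarrow \Hom (X_B,V)^{\rm an}
$$
of mapping stacks relative to the $t$-line are equivalences. Analytification
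is an inverse image functor, hence left exact, so all four terms preserve
fiber products in $V$. We may therefore replace $V$ by $K(\Oo ,m)$. Then the
four terms are group stacks, with $\pi _i$ given by algebraic de Rham,
holomorphic de Rham or singular cohomology of degree $m-i$. The maps are the
classical comparison isomorphisms, given by GAGA \cite{Grothendieck} and the
Poincar\'e lemma with parameters \cite[I.2]{Deligne}, which identify each of
these sheaves with $H^{m-i}\otimes _{\rr}\Oo ^{\rm an}$. The same isomorphisms
compare the de Rham and Betti members of $L$.

\subhead{Conditions Str and MHC}

The only nonzero graded pieces of $L$ are $L_0$ and $L_{-1}$. By Lemma
\ref{kunneth}, their cohomology sheaves for $i\geq 0$ are the Rees bundles of
the Hodge structures
$$
H^{-i}(L_0)=H^{2-i}(1),\qquad H^{-i}(L_{-1})=H^{3-i}(2).
$$
This is {\bf Str}. It also shows that $L$ is perfect, being bounded with
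locally free cohomology. The two Hodge structures are pure of weights $-i$ and
$-1-i$, which is {\bf MHC}. In particular $P=H^2(1)\oplus H^3(2)$.

\subhead{Conditions Fl, A1, A2 and A3}

Let $A=Sym (P^{\ast})$ be the ring of real polynomial functions on
$H^2\oplus H^3$. Let $q_1,\ldots ,q_r\in A$ be the coordinates of $x^2$ in a
basis of $H^4$, and let $I$ be the ideal they generate. The coordinate ring of
the chart $Z\times \hh ^3$ is
$$
\Lambda \otimes _{\rr}A[t]/(tI)\; =\;
\Lambda \otimes _{\rr}\left( A\oplus t\, (A/I)\oplus t^2(A/I)\oplus \cdots
\right) .
$$
It is free over $\Lambda$, which gives {\bf Fl}.

For $m\geq 1$, multiplication by $t^m$ moves each summand $m$ places to the
right. It is the quotient map on the first summand and is injective on the
others. Its kernel is thus $\Lambda \otimes I$, the ideal generated by the
$q_j$. The $q_j$ depend only on $x$, so they are functions on $T$, and we
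conclude that on $T$
$$
\ker (t^m)=(q_1,\ldots ,q_r)\qquad \mbox{for all }m\geq 1.
$$
Restricting to $t=0$ gives {\bf A1}. There $x$ is the first component of the
projection $Gr^W(\Hh )\rightarrow P$, so $Ann (t)$ is the pullback of the ideal
$\Lambda \otimes I$ of $\Lambda \otimes Sym (P^{\ast})$. The $q_j$ vanish at
the origin, which gives {\bf A2}.

Finally, compute the coordinates of $x^2$ in a basis of $H^4_{\cc}$ adapted to
the Hodge decomposition. Since cup product respects types, each coordinate is
of pure type in $A_{\cc}$. Thus $I$ is a real ideal whose complexification is
bihomogeneous, so it is a sub-mixed Hodge structure of the split structure $A$.
Its real structure is that of the Betti annihilator ideal. The isomorphism
$h\mapsto \lambda ^{-p}h$ takes the Hodge annihilator ideal
$I_{\cc}[\lambda ]$ to
$\bigoplus _p\lambda ^{-p}(I_{\cc}\cap F^pA_{\cc})$, so the Hodge filtrations
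agree too. This is {\bf A3}, and Theorem \ref{main} is proved.
\eop

\sechead{Projective spaces and Grassmannians}
\label{grasspage}

The argument did not use that $x^2$ is quadratic. Take finitely many variables
$x_a$ of degrees $p_a\geq 1$, and finitely many real weighted homogeneous
polynomials $f_b$ in these variables, of degrees $d_b\geq 2$. Let $\Uu _a$ be
$\rr (p_a)$ with $W$ in degree $0$, and let $\Uu '_b$ be $\rr (d_b)$ with $W$
in degree $-1$. Define $\Vv _f$ to be the fiber of
$$
\prod _aK(\Uu _a,2p_a)\rightarrow \prod _bK(\Uu '_b,2d_b),
\qquad x\mapsto tf(x),
$$
linearized by $\bigoplus \Uu _a[2p_a]\oplus \bigoplus \Uu '_b[2d_b-1]$.

\begin{theorem}
\label{general}
For every smooth projective variety $X$, the object $\Hom (X_M,\Vv _f)$ is a
nonabelian mixed Hodge structure.
\end{theorem}
{\em Proof:}
Statement $(\ast )$, and hence Lemma \ref{null} and Corollary \ref{abelian},
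hold for finite products of the $M_m$. Repeat the proof of Theorem \ref{main}
with $f(x)$ in place of $x^2$, and with
$$
\bigoplus _aH^{2p_a}(p_a),\qquad \bigoplus _bH^{2d_b-1}(d_b),\qquad
\bigoplus _bH^{2d_b}(d_b)
$$
in place of $H^2(1)$, $H^3(2)$, $H^4(2)$. Now
$H^{-i}(L_0)=\bigoplus H^{2p_a-i}(p_a)$ has weight $-i$ and
$H^{-i}(L_{-1})=\bigoplus H^{2d_b-1-i}(d_b)$ has weight $-1-i$. The chart is
defined by $tf(x)=0$, so the annihilator ideals are generated by the
coordinates of $f(x)$. These vanish at the origin, are real in a real basis,
and are of pure type in an adapted basis. No other property of the $q_j$ was
used.
\eop

The real cohomology ring of a projective space or a Grassmannian has the form
$\rr [x]/(f)$ with $f$ a regular sequence; for $\pp ^N$ take $f=x^{N+1}$. The
Koszul complex of $f$ is then a Sullivan model \cite{Sullivan}, so $\Vv _f$ has
the complexified homotopy type of that variety. Theorem \ref{general} thus
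covers the coefficients suggested in the last paragraph of \cite{kps}.

\begin{thebibliography}{99}

\bibitem{Boutchaktchiev}
V. Boutchaktchiev. Nonabelian mixed Hodge structure on Brill-Noether stacks.
arXiv:1310.5649.

\bibitem{Deligne}
P. Deligne. {\em \'Equations diff\'erentielles \`a points singuliers
r\'eguliers.} Lecture Notes in Math. {\bf 163}, Springer (1970).

\bibitem{dgms}
P. Deligne, P. Griffiths, J. Morgan, D. Sullivan. Real homotopy theory of
K\"ahler manifolds. {\em Invent. Math.} {\bf 29} (1975), 245--274.

\bibitem{es}
P. Eyssidieux, C. Simpson. Variations of mixed Hodge structure attached to the
deformation theory of a complex variation of Hodge structures.
{\em J. Eur. Math. Soc.} {\bf 13} (2011), 1769--1798.

\bibitem{Grothendieck}
A. Grothendieck. On the de Rham cohomology of algebraic varieties.
{\em Publ. Math. I.H.E.S.} {\bf 29} (1966), 95--103.

\bibitem{Haefliger}
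A. Haefliger. Rational homotopy of the space of sections of a nilpotent bundle.
{\em Trans. Amer. Math. Soc.} {\bf 273} (1982), 609--620.

\bibitem{Hain}
R. Hain. The de Rham homotopy theory of complex algebraic varieties I.
{\em $K$-Theory} {\bf 1} (1987), 271--324.

\bibitem{kps}
L. Katzarkov, T. Pantev, C. Simpson. Nonabelian mixed Hodge structures.
arXiv:math/0006213.

\bibitem{kpt}
L. Katzarkov, T. Pantev, B. To\"en. Schematic homotopy types and non-abelian
Hodge theory. {\em Compos. Math.} {\bf 144} (2008), 582--632.

\bibitem{Morgan}
J. Morgan. The algebraic topology of smooth algebraic varieties.
{\em Publ. Math. I.H.E.S.} {\bf 48} (1978), 137--204.

\bibitem{Pridham}
J. Pridham. Real non-abelian mixed Hodge structures for quasi-projective
varieties: formality and splitting. arXiv:1104.1409.

\bibitem{kobe}
C. Simpson. Homotopy over the complex numbers and generalized de Rham
cohomology. In {\em Moduli of Vector Bundles}, Marcel Dekker (1996), 229--263.

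\bibitem{santacruz}
C. Simpson. The Hodge filtration on nonabelian cohomology.
arXiv:alg-geom/9604005.

\bibitem{relativeLie}
C. Simpson. A relative notion of algebraic Lie group and applications to
$n$-stacks. arXiv:alg-geom/9607002.

\bibitem{geometricN}
C. Simpson. Algebraic (geometric) $n$-stacks. arXiv:alg-geom/9609014.

\bibitem{secondaryKS}
C. Simpson. Secondary Kodaira-Spencer classes and nonabelian Dolbeault
cohomology. arXiv:alg-geom/9712020.

\bibitem{aaspects}
C. Simpson. Algebraic aspects of higher nonabelian Hodge theory.
arXiv:math/9902067.

\bibitem{Sullivan}
D. Sullivan. Infinitesimal computations in topology.
{\em Publ. Math. I.H.E.S.} {\bf 47} (1977), 269--331.

\bibitem{Thom}
R. Thom. L'homologie des espaces fonctionnels. In {\em Colloque de topologie
alg\'ebrique} (Louvain, 1956), 29--39.

\end{thebibliography}

\end{document}
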